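\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{\Large\bf The Turing-Hopf normal form of delayed reaction-diffusion systems by one resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formulas of Jiang, An and Shi for the third order normal form at a Hopf-steady state bifurcation of a partial functional differential equation (PFDE). The normal coordinates are written down as polynomials on the phase space, using the resolvent of the linear equation, and are differentiated along an arbitrary small solution. The product rule then gives all the coefficients at once. The center manifold is never expanded, no homological equation is solved, and no solvability condition is imposed. The result covers all critical modes, Neumann and Dirichlet conditions in any dimension, and diffusion rates that depend on the parameters. It also gives a remainder estimate off the center manifold.

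\noindent{\small{\bf Keywords:} Delayed reaction-diffusion system; Hopf-steady state bifurcation; Turing-Hopf bifurcation; Normal form; Resolvent}
\end{abstract}

\section{Introduction}

When an equilibrium loses hyperbolicity, much of the nearby dynamics is decided by a few coefficients of a normal form \cite{GH}. In a reaction-diffusion system with delay, the diffusion may produce a stationary pattern \cite{Turing} while the delay produces an oscillation. The two instabilities meet at a Turing-Hopf point, where the characteristic equation has a zero root and a pair of purely imaginary roots.

Jiang, An and Shi \cite[Theorem 3.1]{JAS} expressed the third order normal form at such a point through the derivatives and eigenfunctions of a general PFDE. The two-component case is treated in \cite{AJ}, and \cite{HBJ} is a recent application. Their proof follows Faria and Magalh\~aes \cite{FM,Faria}. The equation is lifted to a space of discontinuous histories, two homological operators are inverted at second order, and four groups of cubic terms are projected one by one.

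The shortest alternative known to us is the method of Coullet and Spiegel \cite{CS} and Kuznetsov \cite{Kuz}. It was carried over to delay equations, including the transcritical-Hopf case, in \cite{BJK}; see also \cite{Sieber,LDFK} and, for equations with diffusion, \cite{Janssens,SKG}. It starts from a smooth center manifold on which the flow is already in normal form, and substitutes a Taylor series into the invariance equation. The quadratic terms are found from linear problems, some of them singular, and the cubic coefficients from the Fredholm alternative. For delay equations this is usually justified by the sun-star calculus.

The purpose of this paper is to prove the theorem of \cite{JAS} without either apparatus. Both methods construct a map from the normal form into the phase space, and such a map has to be solved for. We use a map in the opposite direction, which can be written down. Let $x$ and $y$ be the critical and noncritical parts of a solution, and let $R(\lambda)$ be the resolvent of the linear equation. By the fundamental theorem of calculus, $(d/dt-\lambda)R(\lambda)y$ equals $-y$ plus an explicit linear image of the nonlinearity. So a term $x_ay$ in the equation for $x_j$ is cancelled by adding $x_aR(\lambda_j-\lambda_a)y$ to $x_j$, and what is left over is the required cubic term.

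This has three advantages. First, the calculation uses neither the smoothness nor the invariance of a center manifold, nor the normal form theorem. Only the tangency of the manifold enters, in the last line. Secondly, all monomials are treated together, with no separate linear problem for the resonant ones. Thirdly, the unbounded perturbation caused by varying the diffusion rates is estimated along with the other terms, so the calculation is not merely formal.

The ingredients have well-known antecedents. A change of variables linear in the noncritical component was used for Hopf bifurcation by Chow and Mallet-Paret \cite{CMP}, and removing quadratic terms by a bilinear correction is Shatah's device for dispersive equations \cite{Shatah}. The formula for the resolvent is classical \cite{DGLW,Wu}. The coefficients are those of \cite{JAS}, and their short form \eqref{short} has the same shape as in \cite{Kuz,BJK}. What we contribute is the proof and the estimate off the manifold.

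Section 2 fixes the setting and Section 3 states the theorem. Section 4 specializes it to an interval with Neumann conditions. The proof is in Section 5, and Section 6 concludes. An appendix, not used in the calculation, checks that the center manifold presupposed in \cite{JAS} exists.

\section{The equation and the decomposition of the phase space}

Let $\Omega\subset\R^n$ be a smooth bounded domain. Let $\beta_k$ be real eigenfunctions of $-\Delta$ under Neumann or Dirichlet conditions, with eigenvalues $0\le\mu_k\to\infty$, forming an orthonormal basis of a Hilbert space $X$. In $\CC=C([-r,0];X^m)$ we consider the real equation
\begin{equation}\label{pfde}
\dot u(t)=D(\alpha)\Delta u(t)+L(\alpha)u_t+G(u_t,\alpha),\qquad u_t(\theta)=u(t+\theta),
\end{equation}
for $\alpha\in\R^2$ near $0$. The positive diagonal matrix $D(\alpha)$ and the bounded operator $L(\alpha):\CC\to X^m$ are $C^1$ in $\alpha$. The map $G$ is $C^3$ with values in $X^m$, and
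\begin{equation}\label{trivial}
G(0,\alpha)=0,\qquad D_\varphi G(0,\alpha)=0
\end{equation}
(see Remark \ref{rem:trivial}). Linear and multilinear maps are extended to complex arguments, and $K$ denotes various constants.

Solutions are mild solutions. Let $X_-$ be the completion of $X$ in the norm $|(1-\Delta)^{-1}f|$, so that $\Delta:X\to X_-$ is bounded. Taking Fourier coefficients shows that a solution is $C^1$ in $X_-^m$ and satisfies \eqref{pfde} there. With $D_0=D(0)$ and $L_0=L(0)$, write the equation as
\[
\dot u(t)=D_0\Delta u(t)+L_0u_t+F(u_t,\alpha).
\]
By Taylor's formula, in $X_-^m$,
\begin{equation}\label{taylor}
F(\varphi,\alpha)=\ell(\alpha)\varphi+\tfrac12Q(\varphi,\varphi)+\tfrac16C(\varphi,\varphi,\varphi)+o(|\varphi|^3+|\alpha||\varphi|).
\end{equation}
Here $Q$ and $C$ are the second and third derivatives of $G(\cdot,0)$ at $0$, and
\[
\ell(\alpha)\varphi=\sum_{i=1,2}\alpha_i\big[\partial_{\alpha_i}L(0)\varphi+\partial_{\alpha_i}D(0)\Delta\varphi(0)\big].
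\]
The characteristic operator $M(\lambda):X^m\to X_-^m$ is
\[
M(\lambda)c=\lambda c-D_0\Delta c-L_0(e^{\lambda\cdot}c).
\]
We keep the following parts of the hypotheses of \cite{JAS}.
\begin{enumerate}
\item[\bf(H1)] $D_0\Delta$ generates a compact $C_0$ semigroup on $X^m$.
\item[\bf(H2)] $L_0:\CC\to X^m$ is bounded.
\item[\bf(H3)] $L_0$ maps $C([-r,0];\mathbb{C}^m)\beta_k$ into $\mathbb{C}^m\beta_k$ for every $k$. Thus $M(\lambda)$ acts on the $k$th mode by a matrix $M_k(\lambda)$.
\item[\bf(H4)] $\det M_{k_1}$ has a simple zero at $0$, and $\det M_{k_2}$ has simple zeros at $\pm\ii\omega_0$, where $\omega_0>0$. Apart from these, no $\det M_k$ vanishes on the imaginary axis.
\end{enumerate}
The extension property in (H2) of \cite{JAS} and the transversality in its (H4) are not needed.

Put $(\lambda_1,\lambda_2,\lambda_3)=(0,\ii\omega_0,-\ii\omega_0)$ and $k_3=k_2$. Choose right and left null vectors $\phi_j(0)$ and $\psi_j(0)$ of $M_{k_j}(\lambda_j)$ with $\psi_j(0)M_{k_j}'(\lambda_j)\phi_j(0)=1$. Take them real for $j=1$ and conjugate for $j=2,3$. Define
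\[
\phi_j(\theta)=e^{\lambda_j\theta}\phi_j(0),\qquad e_j=\phi_j\beta_{k_j},\qquad p_jf=\psi_j(0)\langle f,\beta_{k_j}\rangle\quad(f\in X_-^m),
\]
so that $M(\lambda_j)e_j(0)=0$ and $p_jM(\lambda_j)=0$. For $\varphi\in\CC$ let
\[
(J(\lambda)\varphi)(\theta)=\int_\theta^0e^{\lambda(\theta-\xi)}\varphi(\xi)\,d\xi,\qquad
\Gamma(\lambda)\varphi=\varphi(0)+L_0J(\lambda)\varphi,\qquad
x_j=p_j\Gamma(\lambda_j)\varphi.
\]
Written out, $x_j$ is the usual bilinear form $(\psi_j,\langle\varphi,\beta_{k_j}\rangle)_{k_j}$ of \cite{JAS}. Integration gives
\begin{equation}\label{exp}
J(\lambda)(e^{\sigma\cdot}c)=\frac{e^{\sigma\cdot}-e^{\lambda\cdot}}{\lambda-\sigma}\,c,\qquad
\Gamma(\lambda)(e^{\sigma\cdot}c)=\frac{M(\lambda)-M(\sigma)}{\lambda-\sigma}\,c,
\end{equation}
with limits taken at $\sigma=\lambda$. Hence $x_j(e_b)=\delta_{jb}$, and our normalization agrees with that of \cite{JAS}. Every $\varphi\in\CC$ splits as
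\[
\varphi=v+y,\qquad v=\sum_{j=1}^3x_je_j\in\PP=\mathrm{span}\{e_1,e_2,e_3\},\qquad y\in\QQ=\bigcap_{j=1}^3\ker x_j.
\]

A center manifold is a family of locally invariant graphs $y=H(x,\alpha)$, uniformly Lipschitz in $x$ and tangent to $\PP$ in the sense that
\begin{equation}\label{tangent}
|H(x,\alpha)|\le K|x|(|x|+|\alpha|).
\end{equation}
Any $C^2$ graph with $H(0,\alpha)=0$ and $D_xH(0,0)=0$ satisfies \eqref{tangent}. For existence see \cite{LSW,FHW} and the appendix.

\section{The quadratic and cubic coefficients of the normal form}

For a multi-index $q=(q_1,q_2,q_3)$ put $\sigma_q=\sum_jq_j\lambda_j=\ii\omega_0(q_2-q_3)$. Write
\[
Q^j_{ab}=p_jQ(e_a,e_b),\qquad C^j_{abc}=p_jC(e_a,e_b,e_c),\qquad \tfrac12Q(v,v)=\sum_{|q|=2}f_qx^q.
\]
Thus $f_{200}=\frac12Q(e_1,e_1)$, $f_{110}=Q(e_1,e_2)$, and so on. For $|q|=2$ let $h_q\in\QQ$ solve
\begin{equation}\label{hq}
h_q'-\sigma_qh_q=\sum_be_b\,p_bf_q,\qquad
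D_0\Delta h_q(0)+L_0h_q-\sigma_qh_q(0)=-f_q+\sum_be_b(0)\,p_bf_q.
\end{equation}
Lemma \ref{lem} shows that there is exactly one solution and gives a formula for it.

\begin{theorem}\label{main}
Let {\bf(H1)}--{\bf(H4)} hold. There is a polynomial map
\[
z=(z_1,z_2,\bar z_2)=x+O\big(|x|(|\varphi|+|\alpha|)\big)
\]
of real $(\varphi,\alpha)$, with $z_1$ real, such that along every solution of \eqref{pfde}
\begin{equation}\label{nf}
\begin{split}
\dot z_1&=a_1(\alpha)z_1+a_{11}z_1^2+a_{23}z_2\bar z_2+a_{111}z_1^3+a_{123}z_1z_2\bar z_2+\rho_1,\\
\dot z_2&=\ii\omega_0z_2+b_2(\alpha)z_2+b_{12}z_1z_2+b_{112}z_1^2z_2+b_{223}z_2^2\bar z_2+\rho_2,
\end{split}
\end{equation}
where, uniformly as $(u_t,\alpha)\to0$,
\begin{equation}\label{rho}
\rho_j=o(|z|^3+|\alpha||z|)+O(|y|^2+|\alpha||y|).
\end{equation}
On a center manifold $z$ is a local coordinate and $\rho_j=o(|z|^3+|\alpha||z|)$, so \eqref{nf} is the normal form up to third order. Its coefficients are
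\begin{equation}\label{quad}
a_1(\alpha)=p_1\ell(\alpha)e_1,\quad b_2(\alpha)=p_2\ell(\alpha)e_2,\quad
a_{11}=\tfrac12Q^1_{11},\quad a_{23}=Q^1_{23},\quad b_{12}=Q^2_{12},
\end{equation}
and
\begin{equation}\label{cubic}
\begin{split}
a_{111}={}&\tfrac16C^1_{111}+p_1Q(e_1,h_{200})+\tfrac1{2\ii\omega_0}\big(-Q^1_{12}Q^2_{11}+Q^1_{13}Q^3_{11}\big),\\
a_{123}={}&C^1_{123}+p_1\big[Q(e_1,h_{011})+Q(e_2,h_{101})+Q(e_3,h_{110})\big]\\
&+\tfrac1{\ii\omega_0}\big(-Q^1_{12}Q^2_{23}+Q^1_{13}Q^3_{23}-\tfrac12Q^1_{22}Q^2_{13}+\tfrac12Q^1_{33}Q^3_{12}\big),\\
b_{112}={}&\tfrac12C^2_{112}+p_2\big[Q(e_1,h_{110})+Q(e_2,h_{200})\big]\\
&+\tfrac1{2\ii\omega_0}\big(2Q^2_{11}Q^1_{12}+Q^2_{13}Q^3_{12}-Q^2_{22}Q^2_{11}+Q^2_{23}Q^3_{11}\big),\\
b_{223}={}&\tfrac12C^2_{223}+p_2\big[Q(e_2,h_{011})+Q(e_3,h_{020})\big]\\
&+\tfrac1{4\ii\omega_0}\big(Q^2_{13}Q^1_{22}+\tfrac23Q^2_{33}Q^3_{22}-2Q^2_{22}Q^2_{23}+4Q^2_{23}Q^3_{23}\big).
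\end{split}
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{JAS}. There the nonlinearity acts pointwise in space, so that
\begin{gather*}
Q^j_{ab}=\psi_j(0)Q_{\phi_a\phi_b}\langle\beta_{k_a}\beta_{k_b},\beta_{k_j}\rangle,\qquad
C^j_{abc}=\psi_j(0)C_{\phi_a\phi_b\phi_c}\langle\beta_{k_a}\beta_{k_b}\beta_{k_c},\beta_{k_j}\rangle,\\
p_jQ(e_a,h)=\psi_j(0)\langle Q_{\phi_ah}\beta_{k_a},\beta_{k_j}\rangle.
\end{gather*}
With these substitutions \eqref{quad} and \eqref{cubic} are, term by term, (6.13) and (3.5)--(3.7) of \cite{JAS}. The first equation in \eqref{hq} integrates to its (6.32), and the second is its (6.34). The last line of (6.32) should read $h_{002}=\overline{h_{020}}$, $h_{101}=\overline{h_{110}}$. The monomials of size $o(|z|^3+|\alpha||z|)$ are the multiples of $z^4$, $\alpha z^2$ and $\alpha^2z$, which are the ones discarded there.
\end{remark}

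\begin{remark}\label{rem:trivial}
In \cite{JAS} condition \eqref{trivial} is stated only at $\alpha=0$, but the expansion (6.1) there omits the terms it excludes; in \cite{AJ} it is explicit. It cannot simply be dropped, since a term $\alpha_1f$ in $G$ with $p_1f\ne0$ would put a constant into \eqref{nf}. A nonzero $D_\varphi G(0,\alpha)$ can be moved into $L(\alpha)$. A nonzero $G(0,\alpha)$ only adds $O(|G(0,\alpha)|)$ to \eqref{rho}, because $\dot z$, as computed below, is affine in $F$.
\end{remark}

\begin{remark}
Let $W(\sigma)$ be the constant term in the Laurent expansion of $e^{\lambda\cdot}M(\lambda)^{-1}$ at $\lambda=\sigma$, and put $w_q=W(\sigma_q)f_q$. The proof first gives \eqref{cubic} in the shorter form
\begin{equation}\label{short}
\begin{split}
a_{111}&=\tfrac16C^1_{111}+p_1Q(e_1,w_{200}),\\
a_{123}&=C^1_{123}+p_1\big[Q(e_1,w_{011})+Q(e_2,w_{101})+Q(e_3,w_{110})\big],\\
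b_{112}&=\tfrac12C^2_{112}+p_2\big[Q(e_1,w_{110})+Q(e_2,w_{200})\big],\\
b_{223}&=\tfrac12C^2_{223}+p_2\big[Q(e_2,w_{011})+Q(e_3,w_{020})\big].
\end{split}
\end{equation}
\end{remark}

\section{An interval with Neumann boundary conditions}

Let $\Omega=(0,l\pi)$, $\beta_0=1$ and $\beta_n(s)=\sqrt2\cos(ns/l)$, and let the nonlinearity act pointwise. The proof uses only the orthogonality of the $\beta_n$, provided $\langle f,\beta_n\rangle$ is read as the $n$th Fourier coefficient. So we may take $X=H^1(0,l\pi)$, on which smooth reaction terms act smoothly.

Each $f_q$ has at most two Fourier modes, and $W(\sigma)$ acts on each mode separately. Thus \eqref{short} covers the five cases of \cite[Section 4]{JAS} together. For example, take the Turing-Hopf case $k_1=k\ne0$, $k_2=0$, and put $E_n(\lambda)=e^{\lambda\cdot}M_n(\lambda)^{-1}$. Since $\beta_k^2=1+\beta_{2k}/\sqrt2$, we get $a_{11}=a_{23}=b_{12}=0$ and
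\begin{align*}
a_{111}&=\psi_1(0)\big[\tfrac14C_{\phi_1\phi_1\phi_1}+\tfrac12Q(\phi_1,E_0(0)Q_{\phi_1\phi_1})+\tfrac14Q(\phi_1,E_{2k}(0)Q_{\phi_1\phi_1})\big],\\
a_{123}&=\psi_1(0)\big[C_{\phi_1\phi_2\bar\phi_2}+Q(\phi_1,E_0(0)Q_{\phi_2\bar\phi_2})+2\,\mathrm{Re}\,Q(\bar\phi_2,E_k(\ii\omega_0)Q_{\phi_1\phi_2})\big],\\
b_{112}&=\psi_2(0)\big[\tfrac12C_{\phi_1\phi_1\phi_2}+Q(\phi_1,E_k(\ii\omega_0)Q_{\phi_1\phi_2})+\tfrac12Q(\phi_2,E_0(0)Q_{\phi_1\phi_1})\big],\\
b_{223}&=\psi_2(0)\big[\tfrac12C_{\phi_2\phi_2\bar\phi_2}+Q(\phi_2,E_0(0)Q_{\phi_2\bar\phi_2})+\tfrac12Q(\bar\phi_2,E_0(2\ii\omega_0)Q_{\phi_2\phi_2})\big].
\end{align*}
The four matrices inverted here are nonsingular by {\bf(H4)}.

\section{Proof of Theorem \ref{main}}

Fix a solution, write $u_t=v+y$ and $F=F(u_t,\alpha)$, and put $\DD_\lambda=d/dt-\lambda$. The product rule reads $\DD_{\lambda+\sigma}(fg)=(\DD_\lambda f)g+f\,\DD_\sigma g$.

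\medskip
\noindent{\bf Step 1. The resolvent identity.}
Define
\[
E(\lambda)=e^{\lambda\cdot}M(\lambda)^{-1},\qquad
R(\lambda)=E(\lambda)\Gamma(\lambda)+J(\lambda),\qquad
S(\lambda)=E(\lambda)-\sum_b\frac{e_bp_b}{\lambda-\lambda_b}.
\]

\begin{lemma}\label{lem}
The bounded operators $S(\lambda):X_-^m\to\CC$ and $R(\lambda):\QQ\to\CC$ extend holomorphically to every $\lambda\in\ii\R$, and there
\begin{equation}\label{key}
\DD_{\lambda_j}x_j=p_jF,\qquad \DD_\lambda\big(R(\lambda)y\big)=S(\lambda)F-y.
\end{equation}
Moreover $h_q=S(\sigma_q)f_q$ is the only solution of \eqref{hq} in $\QQ$.
\end{lemma}

\begin{proof}
For $\lambda$ in a compact set and all large $k$ we have $|M_k(\lambda)^{-1}|\le K/(1+\mu_k)$. So $M(\lambda)^{-1}:X_-^m\to X^m$ is meromorphic, and its poles are those of the blocks. By {\bf(H4)} and Cramer's rule, the only ones on $\ii\R$ are simple poles of $M_{k_j}^{-1}$ at $\lambda_j$. The residue is annihilated on both sides by $M_{k_j}(\lambda_j)$, which has corank one, so it is a multiple of $\phi_j(0)\psi_j(0)$. Letting $\lambda\to\lambda_j$ in $M_{k_j}(\lambda)^{-1}M_{k_j}(\lambda)\phi_j(0)=\phi_j(0)$ shows that the factor is $1$. Thus $E$ has residue $e_jp_j$, and $R$ has residue $e_jx_j$, which vanishes on $\QQ$. This gives the extensions.

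Differentiate $(J(\lambda)u_t)(\theta)=\int_{t+\theta}^te^{\lambda(t+\theta-s)}u(s)\,ds$ in $t$, and then use the equation for $u$:
\[
\DD_\lambda\big(J(\lambda)u_t\big)=e^{\lambda\cdot}u(t)-u_t,\qquad
\DD_\lambda\big(\Gamma(\lambda)u_t\big)=F-M(\lambda)u(t).
\]
Applying $p_j$ to the second formula at $\lambda=\lambda_j$ gives the first identity in \eqref{key}. Away from the poles the two formulas combine to
\[
\DD_\lambda\big(R(\lambda)u_t\big)=E(\lambda)F-u_t.
\]
By \eqref{exp}, $R(\lambda)e_b=e_b/(\lambda-\lambda_b)$, and therefore
\[
\DD_\lambda\big(R(\lambda)v\big)=\sum_b\frac{e_b\,p_bF}{\lambda-\lambda_b}-v.
\]
Subtraction gives the second identity in \eqref{key}. Integrated in $t$, it extends to $\lambda=\lambda_j$ by continuity.

Finally let $h=S(\lambda)f_q$ with $\lambda$ not a pole. Substitution shows that $h$ satisfies \eqref{hq} with $\lambda$ in place of $\sigma_q$. By \eqref{exp}, $x_j(E(\lambda)f_q)=p_jf_q/(\lambda-\lambda_j)$, so $h\in\QQ$. Both facts persist as $\lambda\to\sigma_q$. Two solutions differ by $e^{\sigma_q\cdot}c$ with $M(\sigma_q)c=0$, which lies in $\PP\cap\QQ=\{0\}$.
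\end{proof}

In particular, the constant Laurent coefficient of $E$ at $\sigma\in\ii\R$ is
\begin{equation}\label{W}
W(\sigma)=S(\sigma)+\sum_{\lambda_b\ne\sigma}\frac{e_bp_b}{\sigma-\lambda_b}.
\end{equation}

\noindent{\bf Step 2. The change of variables.}
Write $f\approx g$ when
\[
f-g=o(|u_t|^3+|\alpha||u_t|)+O(|y|^2+|\alpha||y|).
\]
Since $|u_t|^2|y|\le|u_t|^4+|y|^2$, the expansion \eqref{taylor} gives
\begin{equation}\label{F}
F\approx\ell(\alpha)v+\tfrac12Q(v,v)+Q(v,y)+\tfrac16C(v,v,v),\qquad
x_aF\approx\sum_{|q|=2}x_ax^qf_q,\qquad |F||y|\approx0.
\end{equation}
Put $\zeta_j=x_j+U_j+V_j$, where
\[
U_j=\frac12\sum_{\lambda_a+\lambda_b\ne\lambda_j}\frac{Q^j_{ab}\,x_ax_b}{\lambda_j-\lambda_a-\lambda_b},\qquad
V_j=\sum_ax_a\,p_jQ\big(e_a,R(\lambda_j-\lambda_a)y\big).
\]
Let $g_j(x)=\frac12\sum_{\lambda_a+\lambda_b=\lambda_j}Q^j_{ab}x_ax_b$. By \eqref{key} and the product rule,
\begin{align*}
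\DD_{\lambda_j}x_j&=p_jF,\\
\DD_{\lambda_j}U_j&=g_j(x)-\tfrac12p_jQ(v,v)+\sum_{\lambda_a+\lambda_b\ne\lambda_j}\frac{x_a\,Q^j_{ab}\,p_bF}{\lambda_j-\lambda_a-\lambda_b},\\
\DD_{\lambda_j}V_j&=-p_jQ(v,y)+\sum_ax_a\,p_jQ\big(e_a,S(\lambda_j-\lambda_a)F\big)+O(|F||y|).
\end{align*}
Add these three lines and use \eqref{F}. The terms $Q(v,v)$ and $Q(v,y)$ cancel, and the two sums combine by \eqref{W}. We obtain
\begin{equation}\label{zeta}
\DD_{\lambda_j}\zeta_j\approx g_j(x)+p_j\Big[\ell(\alpha)v+\tfrac16C(v,v,v)+\sum_a\sum_{|q|=2}x_ax^q\,Q\big(e_a,W(\lambda_j-\lambda_a)f_q\big)\Big].
\end{equation}

\noindent{\bf Step 3. The resonant terms.}
Call a monomial $x^q$ in the $j$th equation resonant if $\sigma_q=\lambda_j$. Let $N_j(x,\alpha)$ be the resonant part of the right side of \eqref{zeta}. We have $\zeta=x+U+O(|x||y|)$, and $g_j$ is the only part of $N_j$ that is quadratic in $x$. Hence
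\[
N_j(\zeta,\alpha)\approx N_j(x,\alpha)+\sum_{\lambda_a+\lambda_b=\lambda_j}Q^j_{ab}\,x_aU_b.
\]
The last sum has no resonant monomial, because each $x^q$ in $U_b$ has $\sigma_q\ne\lambda_b$. So \eqref{zeta} takes the form
\[
\DD_{\lambda_j}\zeta_j\approx N_j(\zeta,\alpha)+\sum_{\sigma_q\ne\lambda_j}c_{jq}x^q,
\]
where either $|q|=3$ and $c_{jq}$ is constant, or $|q|=1$ and $c_{jq}$ is linear in $\alpha$. In both cases \eqref{key} gives $\DD_{\lambda_j}(c_{jq}x^q)\approx(\sigma_q-\lambda_j)c_{jq}x^q$. Therefore
\[
z_j=\zeta_j-\sum_{\sigma_q\ne\lambda_j}\frac{c_{jq}x^q}{\sigma_q-\lambda_j}
\qquad\text{satisfies}\qquad
\DD_{\lambda_j}z_j\approx N_j(\zeta,\alpha)\approx N_j(z,\alpha).
\]
Conjugation only interchanges the indices $2$ and $3$ in this construction, so $z_1$ is real and $z_3=\bar z_2$. Also $z-x=O(|x|(|u_t|+|\alpha|))$, so $|u_t|\le K(|z|+|y|)$ and the error has the form \eqref{rho}.

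The resonant monomials are those with $q_2=q_3$ for $j=1$, and those with $q_2=q_3+1$ for $j=2$. These are the ones in \eqref{nf}. A resonant term of the double sum in \eqref{zeta} has $\lambda_j-\lambda_a=\sigma_q$, so it equals $x_ax^qQ(e_a,w_q)$. Reading off the coefficients gives \eqref{quad} and \eqref{short}. By \eqref{W} and Lemma \ref{lem},
\begin{align*}
w_{200}&=h_{200}+\tfrac1{2\ii\omega_0}\big(-Q^2_{11}e_2+Q^3_{11}e_3\big),&
w_{011}&=h_{011}+\tfrac1{\ii\omega_0}\big(-Q^2_{23}e_2+Q^3_{23}e_3\big),\\
w_{110}&=h_{110}+\tfrac1{\ii\omega_0}\big(Q^1_{12}e_1+\tfrac12Q^3_{12}e_3\big),&
w_{101}&=h_{101}-\tfrac1{\ii\omega_0}\big(Q^1_{13}e_1+\tfrac12Q^2_{13}e_2\big),\\
w_{020}&=h_{020}+\tfrac1{4\ii\omega_0}\big(Q^1_{22}e_1+2Q^2_{22}e_2+\tfrac23Q^3_{22}e_3\big).
\end{align*}
Inserting these in \eqref{short} gives \eqref{cubic}; in $a_{123}$ the two terms $\pm Q^1_{12}Q^1_{13}/(\ii\omega_0)$ cancel.

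It remains to restrict to a center manifold. The polynomial $z-x$ has no term of degree less than two in $(\varphi,\alpha)$. So on the manifold $x\mapsto z$ is a small Lipschitz perturbation of the identity, and it is a change of coordinates as smooth as the manifold. Finally, \eqref{tangent} gives $|y|^2+|\alpha||y|=o(|z|^3+|\alpha||z|)$. \qed

\section{Conclusion}

The Hopf-steady state normal form follows from the identity \eqref{key} and the product rule. In \eqref{cubic}, the terms containing $h_q$ come from $V_j$ and the terms containing $1/(\ii\omega_0)$ come from $U_j$. Together they form the single Laurent coefficient \eqref{W}. Until the resonant monomials are listed, the argument uses only that the critical roots are simple, so it applies equally to Hopf and double Hopf points. We have not revisited the bifurcation diagrams of \eqref{nf}, for which see \cite{GH,JAS,AJ}.

\appendix
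\section{Existence of the center manifold}

The center manifold theorems \cite{LSW,FHW} keep the diffusion operator fixed. For completeness we check that the standard Lyapunov-Perron construction gives \eqref{tangent} when $D$ depends on $\alpha$.

Fix $\tau>r$, and let $T$ be the time-$\tau$ map of $\dot u=D_0\Delta u+L_0u_t$. Under {\bf(H1)} and {\bf(H2)}, $T$ is compact, and its nonzero eigenvalues come from the solutions $e^{\lambda t}c$ with $M(\lambda)c=0$ \cite{TW,Wu}. By \eqref{key}, $T$ preserves $\PP$ and $\QQ$. By {\bf(H4)}, its powers on $\PP$ are bounded in both directions, and $T|_\QQ$ has no spectrum on the unit circle. So for some $\kappa>0$ the equation $y_{n+1}=Ty_n+f_n$ in $\QQ$ has a Green function bounded by $Ke^{-3\kappa|n|}$.

Compose $G(\cdot,\alpha)$ with the radial retraction onto a ball of small radius $\delta$. For $d,d'>0$ and $s\ge0$ we have $|e^{-ds}-e^{-d's}|\le|d-d'|/\min(d,d')$. Hence $\|e^{tD(\alpha)\Delta}-e^{tD_0\Delta}\|\le K|\alpha|$ for all $t\ge0$. By Gronwall's inequality the time-$\tau$ map of the modified equation is $T+\mathcal N_\alpha$, where
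\[
\mathrm{Lip}\,\mathcal N_\alpha\le K(\delta+|\alpha|),\qquad |\mathcal N_\alpha(\varphi)|\le K|\varphi|(|\varphi|+|\alpha|).
\]
Let $\delta$ and $\alpha$ be small. The contraction principle in the norm $\sup_ne^{-\kappa|n|}|\varphi_n|$ gives, for each $x$, exactly one orbit $(\varphi_n)_{n\in\mathbb Z}$ of finite norm such that $\varphi_0$ has critical coordinate $x$. This orbit is Lipschitz in $x$ and vanishes for $x=0$, so $|\varphi_n|\le K|x|e^{\kappa|n|}$.

Define $H(x,\alpha)$ as the $\QQ$-component of $\varphi_0$. The modified semiflow is Lipschitz and commutes with its time-$\tau$ map, so it carries such orbits to such orbits. Thus the graph of $H$ is invariant for it, and locally invariant for \eqref{pfde}. The Green function gives
\[
|H(x,\alpha)|\le K\sum_ne^{-3\kappa|n|}|\varphi_n|(|\varphi_n|+|\alpha|)\le K|x|(|x|+|\alpha|),
\]
which is \eqref{tangent}.

\end{document}
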